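\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\bm\sigma\cdot\nabla}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Ground states for a nucleon by rearrangement]{Ground states for a mean-field model for a nucleon: a short proof by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esteban and Rota Nodari on the existence of ground states for a nucleon in the nonrelativistic limit of the $\sigma$-$\omega$ model. An elementary inequality on level sets shows that the energy does not increase when a spinor is replaced by the Schwarz rearrangement of its modulus. Compactness then comes from dominated convergence. The argument also improves both bounds on the critical coupling and shows that ground states have a constant spin direction.
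\end{abstract}

\maketitle

\section{Introduction}

We study the energy
\begin{equation}\label{eqenergy}
\E(\varphi)=K(\varphi)-\frac a2\int_{\R^3}|\varphi|^4\,dx,
\qquad
K(\varphi)=\int_{\R^3}\frac{|\D\varphi|^2}{(1-|\varphi|^2)_+}\,dx,
\end{equation}
of a spinor $\varphi:\R^3\to\C^2$, and the associated minimization problem
\begin{equation}\label{eqinf}
I=\inf\Big\{\E(\varphi)\;;\;\varphi\in X,\ \int_{\R^3}|\varphi|^2\,dx=1\Big\},
\end{equation}
where
\[
X=\big\{\varphi\in L^2(\R^3,\C^2)\;;\;K(\varphi)<+\infty\big\}.
\]
Here $a>0$ is a coupling constant and $\D=\sum_{k=1}^3\sigma_k\partial_k$, with the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Where the denominator in $K$ vanishes, the integrand is $0$ if $\D\varphi=0$ and $+\infty$ otherwise. The minimizers of \eqref{eqinf} are called ground states.

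The model describes one nucleon in a nonrelativistic limit of the $\sigma$-$\omega$ mean-field theory. Esteban and Rota Nodari derived it formally in \cite{ER12}, where they also constructed radial solutions. In \cite{ER13} they proved that ground states exist whenever $I<0$. They used the concentration-compactness method \cite{Lions}, with special cut-off functions designed to localize the singular term $K$. To our knowledge, this is the only proof available for the problem with spin.

Lewin and Rota Nodari \cite{LR} then studied the scalar model, in which $\D$ is replaced by $\nabla$; see \cite{BLR} for a recent extension to other powers. They observed that rearrangement simplifies the scalar existence proof. For the problem with spin, they pointed out that the Pauli matrices stand in the way of symmetrization, and they conjectured that every ground state is, up to translation, a radial function times a constant spinor. The obstacle is that the pointwise inequality $|\D\varphi|\ge|\nabla|\varphi||$ is false. For instance, $\varphi=(x_1+ix_2,0)$ satisfies $\D\varphi=0$ and $|\nabla|\varphi||=1$ a.e.

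We remove this obstacle and obtain a short proof of the main result of \cite{ER13}.

\begin{thm}\label{thmmain}
Problem \eqref{eqinf} has a minimizer whenever $I<0$. There is a constant $a_0>0$ such that $I<0$ if and only if $a>a_0$, and
\begin{equation}\label{eqbounds}
10.96\approx\frac2{S^2}<a_0<48.06,
\end{equation}
where $S=3^{-1/2}(2/\pi)^{2/3}$ is the optimal constant in the Sobolev inequality $\|f\|_{L^6}\le S\|\nabla f\|_{L^2}$ on $\R^3$ (see \cite{Talenti}).
\end{thm}

\begin{rem}
The proof gives the sharper bounds
\[
12.33\approx\frac9{4S^2}\le a_0\le6\sqrt2\,\pi\,\zeta(5/2)\approx35.76,
\]
where $\zeta$ is the Riemann zeta function.
\end{rem}

The new ingredient is Lemma \ref{lemlevel}: the false pointwise inequality becomes true once it is squared and integrated over a set $\{|\varphi|>t\}$. The weight in $K$ is a nondecreasing function of $|\varphi|$, hence a superposition of indicator functions of such sets. One can therefore symmetrize, and neither a concentration-compactness alternative nor a localization of $K$ is needed.

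Lemma \ref{lemlevel} is inspired by an argument of S\'er\'e, reproduced in \cite[Lemma 2.1]{ER13}. He combines identity \eqref{eqplancherel} below with a truncation of $\varphi$ in a fixed direction to prove that $|\varphi|\le1$ for $\varphi\in X$. We use instead the projection onto a ball, familiar from maximum principles for systems, and we apply it at every height. Other integrated relations between $\D\varphi$ and $\nabla|\varphi|$ appear in the work of Frank and Loss on zero modes \cite{FL}.

The remaining steps follow known ideas. The use of rearrangement for the scalar energy and the description of $a_0$ as the infimum of a quotient are taken from \cite{LR}. Radial compactness and the use of a dilation to restore a constraint are classical \cite{Strauss,BL}, and the same dilation is used in \cite{ER13}. Our lower bound on $a_0$ refines the H\"older--Sobolev argument of \cite{ER13}.

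Section \ref{secproof} contains the whole proof of Theorem \ref{thmmain} and uses no result from \cite{ER13} or \cite{LR}. The Appendix, which is not needed for the theorem, deduces the conjecture of \cite{LR}.

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

Fix a unit vector $e\in\C^2$. For $\xi\in\R^3$, the matrix $\bm\sigma\cdot\xi$ is Hermitian and its square is $|\xi|^2\,\mathrm{Id}$. Hence $|\D(ue)|=|\nabla u|$ for real-valued $u$. By Plancherel's theorem, it also follows that
\begin{equation}\label{eqplancherel}
\int_{\R^3}|\D\varphi|^2\,dx=\int_{\R^3}|\nabla\varphi|^2\,dx
\end{equation}
for $\varphi\in L^2(\R^3,\C^2)$, one side being finite if and only if the other is. In particular, $X\subset H^1(\R^3,\C^2)$ and $\|\nabla\varphi\|_{L^2}^2\le K(\varphi)$.

We use two textbook facts. The first is the chain rule \cite[Chapter 6]{LL}. If $\varphi\in H^1(\R^3,\C^2)$, then $\rho=|\varphi|\in H^1(\R^3)$ and, almost everywhere,
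\begin{equation}\label{eqchain}
\rho\,\partial_k\rho=\mathrm{Re}\langle\varphi,\partial_k\varphi\rangle,\qquad
|\nabla\rho|\le|\nabla\varphi|,\qquad
\nabla(\rho-t)_+=\mathbf 1_{\{\rho>t\}}\nabla\rho\quad(t\ge0).
\end{equation}
The second concerns the Schwarz rearrangement of a nonnegative $f\in H^1(\R^3)$, that is, the radial nonincreasing function $f^*$ equimeasurable with $f$. It has the same $L^p$ norms as $f$, it satisfies $((f-t)_+)^*=(f^*-t)_+$ for $t\ge0$, and the P\'olya--Szeg\H o inequality $\|\nabla f^*\|_{L^2}\le\|\nabla f\|_{L^2}$ holds \cite[Section 3.3 and Lemma 7.17]{LL}.

\begin{lem}\label{lemlevel}
For all $\varphi\in H^1(\R^3,\C^2)$ and $t>0$,
\begin{equation}\label{eqlevel}
\int_{\{|\varphi|>t\}}|\D\varphi|^2\,dx\ \ge\ \int_{\R^3}|\nabla(|\varphi|-t)_+|^2\,dx.
\end{equation}
\end{lem}

\begin{proof}
Set $\rho=|\varphi|$ and $\Omega=\{\rho>t\}$. Let
\[
\eta=\frac{t\,\varphi}{t+(\rho-t)_+}
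\]
be the projection of $\varphi$ onto the ball of radius $t$ in $\C^2$. By the chain and product rules, $\eta\in H^1(\R^3,\C^2)$, with
\[
\partial_k\eta=\partial_k\varphi\quad\text{a.e. outside }\Omega,
\qquad
\partial_k\eta=\frac t\rho\Big(\partial_k\varphi-\frac{\partial_k\rho}{\rho}\,\varphi\Big)\quad\text{a.e. in }\Omega.
\]
Expanding the square and using \eqref{eqchain}, we get
\[
|\nabla\eta|^2=\frac{t^2}{\rho^2}\big(|\nabla\varphi|^2-|\nabla\rho|^2\big)\le|\nabla\varphi|^2-|\nabla\rho|^2\quad\text{a.e. in }\Omega.
\]
Now apply \eqref{eqplancherel} to $\varphi$ and to $\eta$, and subtract. The contributions from outside $\Omega$ cancel on each side, which leaves
\[
\int_\Omega\big(|\D\varphi|^2-|\D\eta|^2\big)\,dx
=\int_\Omega\big(|\nabla\varphi|^2-|\nabla\eta|^2\big)\,dx
\ge\int_\Omega|\nabla\rho|^2\,dx.
\]
Dropping the term $-|\D\eta|^2$ gives \eqref{eqlevel}.
\end{proof}

Next we decompose $K$ along level sets. With $d\mu(t)=2t(1-t^2)^{-2}\,dt$ on $(0,1)$, we have
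\[
\frac1{(1-s^2)_+}=1+\int_0^1\mathbf 1_{\{s>t\}}\,d\mu(t)\qquad\text{for all }s\ge0,
\]
both sides being infinite when $s\ge1$. By Tonelli's theorem and \eqref{eqplancherel}, every $\varphi\in H^1(\R^3,\C^2)$ satisfies
\begin{equation}\label{eqlayer}
K(\varphi)=\|\nabla\varphi\|_{L^2}^2+\int_0^1\Big(\int_{\{|\varphi|>t\}}|\D\varphi|^2\,dx\Big)\,d\mu(t).
\end{equation}
For $\varphi=ue$ with $0\le u\in H^1(\R^3)$, this reads
\begin{equation}\label{eqlayerscalar}
K(ue)=\|\nabla u\|_{L^2}^2+\int_0^1\|\nabla(u-t)_+\|_{L^2}^2\,d\mu(t).
\end{equation}

\begin{lem}\label{lemsym}
If $\varphi\in X$, then $|\varphi|\le1$ a.e. and
\[
K(|\varphi|^*e)\le K(|\varphi|e)\le K(\varphi).
\]
\end{lem}

\begin{proof}
Since $K(\varphi)$ is finite, $\D\varphi=0$ a.e. on $\{|\varphi|>1\}$. By Lemma \ref{lemlevel} with $t=1$, the $L^2$ function $(|\varphi|-1)_+$ is constant, hence zero. The first inequality follows by applying the P\'olya--Szeg\H o inequality to each term of \eqref{eqlayerscalar}. For the second, compare \eqref{eqlayer} with \eqref{eqlayerscalar}, using $|\nabla|\varphi||\le|\nabla\varphi|$ and Lemma \ref{lemlevel}.
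\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
\emph{Existence.} Suppose that $I<0$. By Lemma \ref{lemsym}, there is a minimizing sequence of the form $u_ne$, with $u_n$ radial and nonincreasing and $0\le u_n\le1$. Since $\int u_n^4\,dx\le\int u_n^2\,dx=1$, we have
\[
\|\nabla u_n\|_{L^2}^2\le K(u_ne)\le\E(u_ne)+\frac a2.
\]
Thus $I$ is finite and, along a subsequence, $u_n$ converges to some $u$ weakly in $H^1$ and almost everywhere.

Because $u_n$ is radial and nonincreasing, $\frac{4\pi}3|x|^3u_n(x)^2\le1$. So $u_n^4\le\min(1,|x|^{-6})$, and $\int u_n^4\,dx\to\int u^4\,dx$ by dominated convergence. For each $t\ge0$, the sequence $(u_n-t)_+$ is bounded in $H^1$ and converges a.e. to $(u-t)_+$, so it also converges weakly in $H^1$. Weak lower semicontinuity of the norm and Fatou's lemma in \eqref{eqlayerscalar} give $K(ue)\le\liminf_nK(u_ne)$. Therefore
\[
\E(ue)\le I<0.
\]
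In particular $u\ne0$, and by Fatou's lemma $m=\int u^2\,dx$ lies in $(0,1]$. The function $v(x)=u(m^{1/3}x)$ satisfies $ve\in X$ and $\int v^2\,dx=1$, and
\[
\E(ve)=\frac1m\Big(m^{2/3}K(ue)-\frac a2\int_{\R^3}u^4\,dx\Big)\le\frac{\E(ue)}m\le\frac Im\le I.
\]
Hence $ve$ is a minimizer.

\medskip
\noindent\emph{The threshold.} Define
\begin{equation}\label{eqa0}
a_0=\inf\Big\{\frac{2K(\varphi)}{\int_{\R^3}|\varphi|^4\,dx}\;;\;\varphi\in X,\ \int_{\R^3}|\varphi|^2\,dx=1\Big\}.
\end{equation}
A normalized $\varphi\in X$ has negative energy exactly when its quotient is less than $a$. So $I<0$ if and only if $a>a_0$.

\medskip
\noindent\emph{Lower bound.} Let $\varphi\in X$ be normalized and let $\rho=|\varphi|$, so that $0\le\rho\le1$. For every real $s$,
\[
\tfrac12-s+s^4=(s^2-\tfrac12)^2+(s-\tfrac12)^2\ge0.
\]
Taking $s=\rho^{2/3}$ gives $\rho^{2/3}(1-\rho^2)\le\frac12$. With Lemma \ref{lemsym}, this yields
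\[
\|\nabla(\rho^{4/3})\|_{L^2}^2=\frac{16}9\int_{\R^3}\rho^{2/3}|\nabla\rho|^2\,dx\le\frac89K(\rho e)\le\frac89K(\varphi).
\]
By the inequalities of H\"older and Sobolev,
\[
\int_{\R^3}\rho^4\,dx\le\Big(\int_{\R^3}\rho^2\,dx\Big)^{2/3}\Big(\int_{\R^3}\rho^8\,dx\Big)^{1/3}=\|\rho^{4/3}\|_{L^6}^2\le\frac{8S^2}9K(\varphi).
\]
Hence $a_0\ge9/(4S^2)>2/S^2$.

\medskip
\noindent\emph{Upper bound.} The Gaussian $g(x)=e^{-\pi|x|^2/2}$ satisfies $\int g^2\,dx=1$ and $\int g^4\,dx=2^{-3/2}$. Expanding $(1-g^2)^{-1}$ in a geometric series for $x\neq0$, we find
\[
K(ge)=\pi^2\sum_{k\ge1}\int_{\R^3}|x|^2e^{-k\pi|x|^2}\,dx=\frac{3\pi}2\sum_{k\ge1}k^{-5/2}=\frac{3\pi}2\,\zeta(5/2).
\]
Thus $ge\in X$. Since $\zeta(5/2)<\zeta(2)=\pi^2/6$, formula \eqref{eqa0} gives
\[
a_0\le6\sqrt2\,\pi\,\zeta(5/2)<\sqrt2\,\pi^3<44.
\]
This proves \eqref{eqbounds}.
\end{proof}

\appendix
\section{}

The proof above produces one ground state of the form $v(|x|)e$. We show here that there are no ground states of any other form, as conjectured in \cite[Section 1.1]{LR}. For this we need the following result of Lewin and Rota Nodari \cite[Section 2.1, Lemma 1]{LR}: every minimizer of the scalar energy
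\[
\E_0(f)=\int_{\R^3}\frac{|\nabla f|^2}{(1-|f|^2)_+}\,dx-\frac a2\int_{\R^3}|f|^4\,dx
\]
among the functions $f\in H^1(\R^3,\C)$ with $\|f\|_{L^2}=1$ and finite first integral is positive, radial and decreasing, after a translation and multiplication by a constant phase.

\begin{cor}\label{corshape}
Every minimizer of \eqref{eqinf} can be written as $\varphi(x)=v(|x-x_0|)\,\omega$, where $x_0\in\R^3$, $v$ is positive and decreasing, and $\omega\in\C^2$ is a constant unit vector.
\end{cor}

\begin{proof}
Let $\varphi$ be a minimizer and $\rho=|\varphi|$. By \eqref{eqlayer}, \eqref{eqlayerscalar} and Lemma \ref{lemlevel},
\[
0\ge\E(\varphi)-\E(\rho e)\ge\int_{\R^3}\big(|\nabla\varphi|^2-|\nabla\rho|^2\big)\,dx.
\]
The last integrand is nonnegative. Hence $|\nabla\varphi|=|\nabla\rho|$ a.e., and $\E_0(\rho)=\E(\rho e)=I$. For any admissible scalar function $f$ we have $\E_0(f)\ge\E_0(|f|)=\E(|f|e)\ge I$, so $\rho$ minimizes $\E_0$.

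By the result quoted above, $\rho(x)=v(|x-x_0|)$ with $v$ positive and decreasing. In particular, $\rho$ is bounded away from zero on compact sets. Thus $\omega=\varphi/\rho$ belongs to $H^1_{\mathrm{loc}}$, and by \eqref{eqchain}
\[
\rho^2|\nabla\omega|^2=|\nabla\varphi|^2-|\nabla\rho|^2=0\quad\text{a.e.}
\]
So $\omega$ is constant.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BLR}
M. Bahhi, J. Lampart and S. Rota Nodari, \emph{A quasi-linear Schr\"odinger equation for nucleons: existence, uniqueness and asymptotic behavior}, arXiv:2609.31139 (2026).

\bibitem{BL}
H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{ER12}
M. J. Esteban and S. Rota Nodari, \emph{Symmetric ground states for a stationary relativistic mean-field model for nucleons in the nonrelativistic limit}, Rev. Math. Phys. \textbf{24} (2012), 1250025; arXiv:1204.6454.

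\bibitem{ER13}
M. J. Esteban and S. Rota Nodari, \emph{Ground states for a stationary mean-field model for a nucleon}, Ann. Henri Poincar\'e \textbf{14} (2013), 1287--1303; arXiv:1208.2450.

\bibitem{FL}
R. L. Frank and M. Loss, \emph{A sharp criterion for zero modes of the Dirac equation}, J. Eur. Math. Soc. (2024); arXiv:2201.03610.

\bibitem{LR}
M. Lewin and S. Rota Nodari, \emph{Uniqueness and non-degeneracy for a nuclear nonlinear Schr\"odinger equation}, NoDEA Nonlinear Differential Equations Appl. \textbf{22} (2015), 673--698; arXiv:1405.1165.

\bibitem{LL}
E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{Lions}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145 and 223--283.

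\bibitem{Strauss}
W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Talenti}
G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

\end{thebibliography}

\end{document}
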